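\documentclass[11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\coker{\operatorname{coker}}
\def\Fdim{\operatorname{\sf Fdim}}
\def\Gr{\operatorname{\sf Gr}}
\def\QGr{\operatorname{\sf QGr}}


\begin{document}

\title[Monomial algebras and path algebras]{A short proof of the Holdaway--Smith
equivalence for monomial algebras and path algebras of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the quotient of the path algebra of a finite quiver by finitely many
paths, and let $Q$ be its Ufnarovskii graph. Holdaway and Smith proved that
$\QGr A\equiv\QGr kQ$, where $\QGr$ denotes graded modules modulo sums of
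finite-dimensional ones. We give a short, self-contained proof. The algebra $kQ$
is an ideal of $A$ equipped with a second multiplication, and this yields two
homomorphisms $A\to kQ$. On the quotient categories, extension of scalars along
one of them is inverse, up to a degree shift, to restriction along the other.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We work over a field $k$.

For a finitely generated $\NN$-graded $k$-algebra $A$, let $\Gr A$ be the
category of $\ZZ$-graded right $A$-modules and maps of degree zero. The modules
in which every element generates a finite-dimensional submodule form a Serre
subcategory $\Fdim A$, and we put
$$
\QGr A:=\frac{\Gr A}{\Fdim A}.
$$

\subsection{}
By a {\sf monomial algebra} we mean an algebra
\begin{equation}
\label{eq.A}
A=\frac{k\Gamma}{(F)}
\end{equation}
in which $\Gamma$ is a finite quiver and $F$ is a finite set of paths in
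$\Gamma$. It is graded by path length. When $\Gamma$ has one vertex, $A$ is
connected and $k\Gamma$ is a free algebra.

\subsection{The main result}
We give a new proof of the following theorem of Holdaway and Smith
\cite{HS1,HS2}.

\begin{thm}
\label{thm.main0}
Let $A$ be as in (\ref{eq.A}) and let $Q$ be its Ufnarovskii graph, a finite
quiver. There is a homomorphism of graded algebras $f:A\to kQ$ for which
$-\otimes_A kQ$ induces an equivalence
$$
\QGr A\equiv\QGr kQ.
$$
\end{thm}

For connected $A$ our $Q$ and $f$ are those of \cite{HS1}, so this statement
contains both Theorem 1.1 and Theorem 4.2 of that paper. See \cite{Sm1} for what
is known about $\QGr kQ$.

Here is the idea. The paths in $Q$ correspond to the non-zero words in $A$ of
length at least $\ell$, for a suitable $\ell$. So $kQ$ is the ideal
$J=A_{\ge\ell}$ with a new product. If $e\in J$ is the identity for that product,
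then
$$
f(a)=ae \qquad\hbox{and}\qquad g(a)=ea
$$
are both homomorphisms $A\to kQ$. Tensoring along $f$ and restricting along $g$,
in either order, amounts to applying $-\otimes_AJ$ and shifting the degree.
Modulo $\Fdim$, the functor $-\otimes_AJ$ is the identity. In particular, the
proof supplies an explicit quasi-inverse; see Theorem \ref{thm.main}.

\subsection{Earlier proofs}
The argument in \cite{HS1} first treats connected $A$. It constructs $f$ and
determines its kernel through a series of lemmas on labeled paths, shows that
$\ker f$ and $\coker f$ lie in $\Fdim A$, and then appeals to a change-of-rings
theorem of Artin and Zhang \cite[Prop.~2.5]{AZ}. That theorem leads to an a
priori different quotient of $\Gr kQ$, which is identified with $\QGr kQ$ in the
corrigendum \cite{HS2}. A second appeal to Artin and Zhang reduces the general
case to the connected one.

A variant in \cite[Sect.~6]{HS1} shortens the combinatorics by passing to a
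quadratic Veronese subalgebra. It changes the quiver, and it needs theorems of
Backelin--Fr\"oberg \cite{BF} and Verevkin \cite{V} as well as that of Artin and
Zhang. The extension to weighted gradings by Holdaway and Sisodia \cite{HSi}
builds on the kernel and cokernel results of \cite{HS1}.

The proof below uses none of these results. It needs no information about
$\ker f$ or $\coker f$, and it treats all algebras (\ref{eq.A}) at once. Its only
outside ingredient is the universal property of a quotient category.

\subsection{Sources}
The graph $Q$ and the correspondence between words and paths are due to
Ufnarovskii \cite{U}, and the map $f$ to Holdaway and Smith. The plan of finding
two functors whose composites are given by tensoring with an ideal of finite
codimension is the one Smith uses in \cite[Sect.~3]{Sm2} to compare the path
algebras of two quivers with incidence matrices $LR$ and $RL$. Pairs of
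homomorphisms like $f$ and $g$ also occur in the theory of homotopes \cite{BZ};
see section \ref{sect.remark}. What we add is the observation that Lemma
\ref{lem.assoc} produces such a pair of functors for $A$ and $kQ$.

\section{Preliminaries}

\subsection{Notation}
Paths are composed from left to right, and path algebras are graded by length.
The shift $M(n)$ of a graded module $M$ has $M(n)_i=M_{n+i}$. The functor $(n)$
is an auto-equivalence of $\Gr A$ and of $\QGr A$.

\subsection{}
\label{ssect.quot}
Call a map in $\Gr A$ a {\sf weak isomorphism} if its kernel and cokernel lie in
$\Fdim A$; equivalently, if it becomes invertible in $\QGr A$. The category
$\QGr A$ is the localization of $\Gr A$ at the weak isomorphisms
\cite[Ch.~I, \S2]{GZ}. Hence a functor $\Gr A\to\Gr B$ that preserves weak
isomorphisms induces a functor $\QGr A\to\QGr B$, and a natural weak isomorphism
between two such functors induces an isomorphism between the induced functors.

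The next lemma is standard.

\begin{lemma}
\label{lem.mult}
Let $J$ be a graded two-sided ideal of finite codimension in $A$. For every
$M\in\Gr A$, the multiplication map $\mu:M\otimes_AJ\to M$ is a weak isomorphism.
\end{lemma}
\begin{pf}
The cokernel $M/MJ$ is killed by $J$. So is the kernel, because if
$\xi=\sum m_i\otimes b_i$ and $c\in J$, then
$$
\xi c=\sum m_i\otimes b_ic=\sum m_ib_i\otimes c=\mu(\xi)\otimes c.
$$
Since $\dim_kA/J<\infty$, a graded module killed by $J$ lies in $\Fdim A$.
\end{pf}

\section{The Ufnarovskii graph of a monomial algebra}
\label{sect.Ufn}

From now on $A$ is as in (\ref{eq.A}). Fix an integer $\ell\ge1$ such that every
path in $F$ has length at most $\ell+1$, and put
$$
J:=A_{\ge\ell}.
$$
This is an ideal of finite codimension in $A$.

\subsection{Words}
To distinguish $\Gamma$ from $Q$, we call the arrows of $\Gamma$ {\sf letters}
and its paths {\sf words}. A word is {\sf legal} if none of its subwords is in
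$F$. The other words span the ideal $(F)$, so the set $L_n$ of legal words of
length $n$ is a basis for $A_n$. In particular,
\begin{equation}
\label{eq.J}
J=\sum_{v\in L_\ell}Av=\sum_{v\in L_\ell}vA.
\end{equation}

\subsection{The Ufnarovskii graph}
The {\sf Ufnarovskii graph} $Q$ has vertex set $L_\ell$ and arrow set
$L_{\ell+1}$. An arrow runs from the word formed by its first $\ell$ letters to
the word formed by its last $\ell$ letters. (In \cite{HS1}, $\ell+1$ is the
greatest length of a word in $F$; any larger value serves equally well.)

For $n\ge1$, a path of length $n$ in $Q$ is a list of $n$ legal words of length
$\ell+1$, each overlapping the next in $\ell$ letters. This is the list of
subwords of length $\ell+1$ of a unique word $w$ of length $n+\ell$. By the choice
of $\ell$, a word of length $n+\ell$ is legal if and only if all those subwords
are legal. So the paths of length $n$ are in bijection with $L_{n+\ell}$, and this
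is also true for $n=0$. The path corresponding to $w$ starts at the first $\ell$
letters of $w$ and ends at the last $\ell$. If $v\in L_\ell$, then the path $pv$
followed by the path $vq$ is the path $pvq$.

We use this bijection to identify the vector space $B:=kQ$ with $J$, so that
$$
B_n=A_{n+\ell}.
$$
There are now two products on $J$. {\it Juxtaposition will denote the product in
$A$, and $*$ will denote the product in $B$.} The identity of $B$ is
$$
e:=\sum_{v\in L_\ell}v.
$$

\begin{lemma}
\label{lem.assoc}
If $a\in A$ and $b,c\in J$, then
$$
a(b*c)=(ab)*c \qquad\hbox{and}\qquad (b*c)a=b*(ca).
$$
\end{lemma}
\begin{pf}
We claim that for all $p,q\in A$ and $v,v'\in L_\ell$,
\begin{equation}
\label{eq.star}
(pv)*(v'q)=
\begin{cases}
pvq & \text{if $v=v'$,}\\
0 & \text{if $v\ne v'$.}
\end{cases}
\end{equation}
By linearity we may take $p$ and $q$ to be words. If $pv$ and $v'q$ are non-zero
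in $A$, then (\ref{eq.star}) is the rule for composing paths in $Q$. If either is
zero, both sides vanish. This proves the claim.

By (\ref{eq.J}) we may assume $b=pv$ and $c=v'q$. Replacing $p$ by $ap$ in
(\ref{eq.star}) gives the first identity, and replacing $q$ by $qa$ gives the
second.
\end{pf}

\subsection{The two homomorphisms $A\to kQ$}
Define linear maps $f,g:A\to B$ by
$$
f(a):=ae \qquad\hbox{and}\qquad g(a):=ea.
$$
For a letter $x$, the element $f(x)$ is the sum of the arrows of $Q$ whose first
letter is $x$, as in \cite{HS1}, and $g(x)$ is the sum of those whose last letter
is $x$.

\begin{prop}
\label{prop.fg}
The maps $f$ and $g$ are homomorphisms of graded algebras. For $a\in A$ and
$b\in J$,
\begin{equation}
\label{eq.fg}
f(a)*b=ab \qquad\hbox{and}\qquad b*g(a)=ba.
\end{equation}
\end{prop}
\begin{pf}
By Lemma \ref{lem.assoc}, $(ae)*b=a(e*b)=ab$ and $b*(ea)=(b*e)a=ba$, which is
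(\ref{eq.fg}). Therefore $f(a)*f(a')=aa'e=f(aa')$ and $g(a)*g(a')=eaa'=g(aa')$.
Both maps send $1$ to $e$ and $A_n$ into $A_{n+\ell}=B_n$.
\end{pf}

\section{The Proof of Theorem \ref{thm.main0}}

\subsection{Two functors}
We write $*$ for the action of $B$ on its modules too. Let
$$
T:\Gr A\to\Gr B \qquad\hbox{and}\qquad R:\Gr B\to\Gr A
$$
be, respectively, extension of scalars $-\otimes_AB$ along $f$ and restriction of
scalars along $g$.

\begin{lemma}
\label{lem.R}
A map $\phi$ in $\Gr B$ is a weak isomorphism if and only if $R\phi$ is.
\end{lemma}
\begin{pf}
As $R$ is exact, it is enough to show that $N\in\Fdim B$ if and only if
$RN\in\Fdim A$. Let $n\in N$. If $n*B$ is finite-dimensional, so is its subspace
$n*g(A)$. Conversely, (\ref{eq.J}) and (\ref{eq.fg}) give
$B=\sum_{v\in L_\ell}v*g(A)$, so
$$
n*B=\sum_{v\in L_\ell}(n*v)*g(A).
$$
This is a finite sum of cyclic submodules of $RN$, so it is finite-dimensional if
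$RN\in\Fdim A$.
\end{pf}

\begin{prop}
\label{prop.composites}
For $M\in\Gr A$ and $N\in\Gr B$ there are natural weak isomorphisms
$$
\mu_M:RTM\to M(\ell) \qquad\hbox{and}\qquad \nu_N:TRN\to N(\ell).
$$
\end{prop}
\begin{pf}
Let $A$ act on $B$ through $f$ on the left and through $g$ on the right. By
(\ref{eq.fg}), the resulting graded bimodule is $J(\ell)$. Thus
$RTM=(M\otimes_AJ)(\ell)$, and $\mu_M(m\otimes b):=mb$ is a natural weak
isomorphism by Lemma \ref{lem.mult}.

Now take $M=RN$. The map $\mu_{RN}$ sends $n\otimes b$ to $n*g(b)=n*(eb)$. It is
$B$-linear because, for $c\in B$, Lemma \ref{lem.assoc} gives
$$
\mu_{RN}\big(n\otimes(b*c)\big)=n*\big(e(b*c)\big)=n*(eb)*c
=\mu_{RN}(n\otimes b)*c.
$$
So $\mu_{RN}=R\nu_N$ for a natural map $\nu_N:TRN\to N(\ell)$ in $\Gr B$. By Lemma
\ref{lem.R}, $\nu_N$ is a weak isomorphism.
\end{pf}

\subsection{The equivalence}
Theorem \ref{thm.main0} is the first assertion of the next result.

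\begin{thm}
\label{thm.main}
The functor $T=-\otimes_AkQ$ induces an equivalence $\QGr A\equiv\QGr kQ$. A
quasi-inverse is induced by $N\mapsto(RN)(-\ell)$.
\end{thm}
\begin{pf}
By Lemma \ref{lem.R}, $R$ preserves weak isomorphisms. So does $T$: if
$\phi:M\to M'$ is a weak isomorphism, then the equality
$$
\mu_{M'}\circ RT\phi=\phi(\ell)\circ\mu_M
$$
shows that $RT\phi$ is invertible in $\QGr A$, so $T\phi$ is a weak isomorphism by
Lemma \ref{lem.R}.

By section \ref{ssect.quot}, $T$ and $R$ induce functors $\overline T$ and
$\overline R$ between the quotient categories, and Proposition
\ref{prop.composites} gives
$$
\overline R\,\overline T\cong(\ell) \qquad\hbox{and}\qquad
\overline T\,\overline R\cong(\ell).
$$
Both functors commute with the degree shift, so $(-\ell)\circ\overline R$ is
quasi-inverse to $\overline T$.
\end{pf}

\section{An Example}

Take $A=k\langle x,y\rangle/(y^2)$ and $\ell=1$. Then $Q$ is
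$$
\xymatrix{
x \ar@(ul,dl)[]_{xx} \ar@/^/[rr]^{xy} && y \ar@/^/[ll]^{yx}
}
$$
and $e=x+y$. The two homomorphisms are
\begin{align*}
f(x)&=xx+xy, & g(x)&=xx+yx,\\
f(y)&=yx, & g(y)&=xy.
\end{align*}
The $B$-linearity of $\nu_N$ comes from the identity $g(b*c)=g(b)*c$ for
$b,c\in J$. The corresponding identity for $f$ fails: here $x*x=x$ and
$f(x)*x=xx\ne f(x)$. That is why we restrict along $g$ instead of $f$.

\section{A Remark}
\label{sect.remark}

The results of \cite{HS1} on the kernel and cokernel of $f$ were not needed above,
but they follow at once from section \ref{sect.Ufn}. Since $f(a)=ae$ and
$f(a)*b=ab$, we have
$$
\ker f=\{a\in A\;|\;aJ=0\}.
$$
For $b\in B$ and $c\in J$ we have $b*f(c)=(b*c)e=f(b*c)$, so $B*f(J)\subset f(A)$.
Thus $J$ kills both $\ker f$ and $\coker f$, which recovers
\cite[Prop.~4.1]{HS1}.

The product of $A$ on $J$ can also be recovered from $*$. The element $z:=ee$ is
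the sum of the words in $L_{2\ell}$, that is, of the paths of length $\ell$ in
$Q$. For $b,c\in J$, Lemma \ref{lem.assoc} gives
$$
f(b)=b*z,\qquad g(b)=z*b,\qquad bc=b*z*c.
$$
In other words, the non-unital algebra $A_{\ge\ell}$ is the {\sf homotope} of $kQ$
with respect to $z$, and on it $f$ and $g$ are the two standard maps from a
homotope to the original algebra. Bondal and Zhdanovskiy \cite{BZ} use those maps
to compare module categories when $z$ is well-tempered. That condition requires
$z$ to generate the unit ideal, which an element of positive degree in a non-zero
path algebra never does.

\end{document}
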